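\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RCAo}{\mathsf{RCA_0}}
\newcommand{\WKLo}{\mathsf{WKL_0}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\COH}{\mathrm{COH}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma^0_{#1}}
\newcommand{\BS}[1]{\mathrm{B}\Sigma^0_{#1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title{A short proof of conservation for Ramsey's theorem\\ for pairs and arbitrarily many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Slaman and Yokoyama that $\WKLo+\RT^2$ is $\Pi^1_1$-conservative over $\BS3$. Two lemmas about finite sets control the jump of a homogeneous set, with no use of cohesive sets, infinite reservoirs or coded $\omega$-models.
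\end{abstract}

\section{Introduction}

Ramsey's theorem for pairs and arbitrarily many colors ($\RT^2$) says that, for every $k$, every coloring $f:[\N]^2\to k$ is constant on the pairs from some infinite set. A basic question of reverse mathematics is which first-order statements follow from it. The first lower and upper bounds were these.

\begin{thm}[Hirst \cite{Hirst}]\label{thm:Hirst}
$\BS3$ is provable in $\RCAo+\RT^2$.
\end{thm}

\begin{thm}[Cholak/Jockusch/Slaman \cite{CJS}]
Every $\Pi^1_1$-consequence of $\WKLo+\IS3+\RT^2$ is provable in $\IS3$.
\end{thm}

Slaman and Yokoyama \cite{SY} showed that the lower bound is exact. They split $\RT^2$ into the cohesiveness principle $\COH$ and the $\Delta^0_2$ pigeonhole principle $\D^2$. For $\COH$ they quote a conservation theorem of Belanger \cite{Belanger}, and for $\D^2$ they use second-jump control with a blocking argument. A simpler proof, which is the closest earlier work, was given by Ikari and Yokoyama \cite{IY} using first-jump control. It keeps the splitting and runs a Mathias construction for each half. The reservoirs are infinite sets in a low, effectively coded $\omega$-model of $\WKLo$, and a second coded model, containing the jump, is used to select among them. (Patey \cite{Patey-OVW} reports that Hwang has proved the $\Pi^1_1$-conservativity of the two-color principle $\RT^2_2$ over $\BS2$. We have not seen that proof and do not use the result.)

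Here we treat an arbitrary coloring directly, in one construction whose reservoirs are finite. We never have to find an infinite reservoir or to keep one low. Instead we maintain finitely many partial solutions whose reservoirs together cover every interval beyond some point. A dichotomy (Lemma~\ref{lem:dichotomy}) and the finite pigeonhole principle (Lemma~\ref{lem:step}) show that this can be continued. Apart from textbook facts, the proof of conservativity quotes only H\'ajek's theorem on weak K\"onig's lemma, which is also used in \cite{SY}.

The finite argument in these two lemmas is our contribution, and the ideas around it are known. The case distinction on partitions goes back to Seetapun \cite{SS}, and first-jump control to \cite{CJS}. Passing to a model of weak K\"onig's lemma that contains the jump follows \cite{Belanger,FKWY,IY}. Covering by several reservoirs at once is a feature of forcing with $\Pi^0_1$ classes of partitions \cite{Liu,Patey-jumps}. The plan of building a finitely branching tree from the jump, and then choosing a path and a color, appears for variable words in \cite{LP,Patey-OVW}. Background and notation can be found in \cite{HP,Hirschfeldt,Simpson}.

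\section{First-order consequences of $\RT^2$}

We prove the following.

\begin{thm}[Slaman/Yokoyama \cite{SY}]\label{thm:main}
The theory $\WKLo+\RT^2$ extends $\BS3$, and every $\Pi^1_1$-sentence that it proves is provable in $\BS3$.
\end{thm}

As usual, $\BS{n}$ allows set parameters and includes the basic axioms of arithmetic and $\IS0$. Recall that $\BS{n+1}$ implies $\IS{n}$. Recall also that if $n\ge2$ and $(M,\{A\})\models\BS{n}$, then the $\Delta^A_1$ subsets of $M$ form a model of $\RCAo+\BS{n}$. We need the next theorem for $n=2$ and $n=3$.

\begin{thm}[H\'ajek \cite{Hajek}]\label{thm:Hajek}
Let $n\ge 2$. Every countable model $(M,\{A\})$ of $\BS{n}$ extends to a model $(M,S)$ of $\WKLo+\BS{n}$ with $A\in S$.
\end{thm}

We write the Turing jump in Kleene normal form,
\[
A'=\{e:\exists n\,\theta(e,A\res n)\},
\]
where $\theta$ is a fixed bounded formula. In a model of $\IS1$, each $\Sigma^A_1$-formula $\varphi(x)$ is equivalent to $\langle c,x\rangle\in A'$ for some number $c$. The following consequence of Post's theorem is standard.

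\begin{lem}\label{lem:jump}
Let $(M,\{A\})\models\IS1$. Then $(M,\{A\})\models\BS3$ if and only if $(M,\{A'\})\models\BS2$.
\end{lem}

\begin{proof}
Replacing the innermost $\Sigma^A_1$-formula by a query to $A'$ turns a $\Sigma^A_3$-formula into a $\Sigma^{A'}_2$-formula. This gives the implication from right to left. Conversely, if $(M,\{A\})\models\BS3$, then the $\Delta^A_2$ relations are closed under bounded quantification, so every bounded formula in $A'$ is $\Delta^A_2$. Hence such formulas satisfy induction, and every $\Sigma^{A'}_2$-formula is equivalent to a $\Sigma^A_3$-formula.
\end{proof}

It is therefore enough to find homogeneous sets whose jumps lie in a model of $\BS2$. The next theorem does so. It is a form of the basis theorem of \cite{IY}, and Section~\ref{sec:construction} proves it from scratch.

\begin{thm}\label{thm:construction}
Let $(M,S)\models\WKLo+\BS2$ and suppose that $B,B'\in S$. Let $k\in M$ and let $f:[M]^2\to k$ be $\Delta^B_1$. Then there is an unbounded $f$-homogeneous set $H\in S$ such that $(B\oplus H)'\in S$.
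\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Theorem~\ref{thm:Hirst}. For the second, let $(M,\{B\})$ be a countable model of $\BS3$. We claim that every $\Delta^B_1$ instance of weak K\"onig's lemma or of $\RT^2$ has a solution $X\subseteq M$ with $(M,\{B\oplus X\})\models\BS3$.

For a tree, this follows from Theorem~\ref{thm:Hajek} with $n=3$. For a coloring, Lemma~\ref{lem:jump} gives $(M,\{B'\})\models\BS2$, so Theorem~\ref{thm:Hajek} gives $(M,S)\models\WKLo+\BS2$ with $B'\in S$, and hence $B\in S$. Theorem~\ref{thm:construction} provides a solution $X\in S$ with $(B\oplus X)'\in S$. By Lemma~\ref{lem:jump} again, $(M,\{B\oplus X\})\models\BS3$. This proves the claim.

Now suppose that $\psi$ is arithmetical and that $\forall X\,\psi(X)$ is not provable in $\BS3$. Take a countable model $(M,\{B_0\})$ of $\BS3+\neg\psi(B_0)$. By the claim, we can choose sets $B_{n+1}=B_n\oplus X_n$ for $n\in\omega$, with $(M,\{B_n\})\models\BS3$, so that every instance which is $\Delta_1$ in some $B_m$ is solved by some $X_n$. This is possible because each $B_m$ contributes only countably many instances. The sets which are $\Delta_1$ in some $B_n$ form a model of $\WKLo+\RT^2$ over $M$, and $\psi(B_0)$ is false in it.
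\end{proof}

\section{Construction of a homogeneous set}\label{sec:construction}

Fix $(M,S)$, $B$, $k$ and $f$ as in Theorem~\ref{thm:construction}. We argue inside $(M,S)$, so ``finite'' means coded in $M$. A set is \emph{$i$-homogeneous} if $f$ gives color $i$ to all of its pairs. In particular, a set with at most one element is $i$-homogeneous for every $i<k$. We write $F<E$ if every element of $F$ is less than every element of $E$, and we put $\max\emptyset=0$.

For a finite set $F$, let
\[
J(F)=\{2e:\exists n\le\max F\ \theta(e,(B\oplus F)\res n)\}\cup\{2e+1:e<|F|\}.
\]
The even part approximates the jump, and the odd part will serve to make $H$ infinite. The operator $J$ is monotone in the following sense:
\begin{equation}\label{eq:mono}
F<E\ \Longrightarrow\ J(F)\subseteq J(F\cup E).
\end{equation}

We build one homogeneous set for each color. Each step extends one of these sets, possibly by nothing, and freezes one more bit of its $J$-value. Formally, a \emph{move} of color $i<k$ is a pair $(i,E)$ with $E$ finite. For a finite sequence $p$ of moves, let $n^p_i$ be the number of its entries of color $i$, and let $F^p_i$ be the union of the sets in these entries.

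\begin{defi}[run]
A move $(i,E)$ is \emph{legal after $p$} if
\begin{enumerate}
\item $F^p_i<E$ and $F^p_i\cup E$ is $i$-homogeneous, and
\item $J(F^p_i\cup E)$ and $J(F^p_i)$ agree below $n^p_i$.
\end{enumerate}
A \emph{run} is a finite sequence of moves, each of which is legal after the sequence preceding it.
\end{defi}

\begin{defi}[reservoir, cover]
A finite set $Z$ is a \emph{reservoir} for a run $p$ if $(i,E)$ is legal after $p$ for every $i<k$ and every $i$-homogeneous $E\subseteq Z$. A finite set $T$ of runs \emph{covers} a finite set $X$ if $X=\bigcup_{p\in T}Z_p$, where each $Z_p$ is a reservoir for $p$.
\end{defi}

All of these notions are $\Delta^B_1$, since checking them takes only a finite search. In a run $p$, each $F^p_i$ is $i$-homogeneous. Hence $(i,\emptyset)$ is always legal after $p$, and $\emptyset$ is a reservoir for $p$. Subsets of reservoirs are reservoirs. It follows that ``$T$ covers $X$'' remains true when $T$ is enlarged or $X$ is shrunk.

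For a run $p$, a finite set $T$ of runs and a number $a$, let
\[
p[a]=\{p\cat(i,E): E\subseteq[0,a)\text{ and }(i,E)\text{ is legal after }p\},
\qquad T[a]=\bigcup_{p\in T}p[a].
\]
These are finite sets of runs. Note that $p[0]\subseteq p[a]$, and that $p[a]$ and $q[a]$ are disjoint when $p\ne q$.

The first lemma says that wherever a reservoir is cut, one of the two sides can be shared out among the extensions of the run.

\begin{lem}[$\RCAo$]\label{lem:dichotomy}
Let $Z$ be a reservoir for a run $p$, and let $a$ be a number. Then $p[0]$ covers $Z\cap[0,a)$, or $p[a]$ covers $Z\setminus[0,a)$.
\end{lem}

\begin{proof}
Put $L=Z\cap[0,a)$ and $R=Z\setminus L$, and write $F_i,n_i$ for $F^p_i,n^p_i$. Appending a move of color $i$ to $p$ raises $n_i$ by one and does not affect the other colors. So, to show that a subset of $Z$ is a reservoir for such an extension, we need only check color $i$.

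For $y\in R$ and $i<k$, let $L^y_i=\{x\in L:f(x,y)=i\}$. Say that $(i,E)$ \emph{accepts} $y$ if $E$ is an $i$-homogeneous subset of $L^y_i$ and $n_i\in J(F_i\cup E)$.

\emph{Case 1: some $y\in R$ is accepted by no move.}
Let $i<k$ and let $D\subseteq L^y_i$ be $i$-homogeneous. Then $(i,D)$ is legal after $p$, since $D\subseteq Z$. Neither $(i,D)$ nor $(i,\emptyset)$ accepts $y$, so $n_i$ belongs to neither $J(F_i\cup D)$ nor $J(F_i)$. These two sets therefore agree below $n_i+1$, and $(i,D)$ is legal after $p\cat(i,\emptyset)$. Thus $L^y_i$ is a reservoir for $p\cat(i,\emptyset)$. Since $L=\bigcup_{i<k}L^y_i$, the set $p[0]$ covers $L$.

\emph{Case 2: every $y\in R$ is accepted by some move.}
Let $(i,E)$ be a move which accepts some element of $R$, and let $R_{i,E}$ be the set of all elements that it accepts. As $E\subseteq L$ is $i$-homogeneous, $q=p\cat(i,E)$ belongs to $p[a]$. It suffices to show that $R_{i,E}$ is a reservoir for $q$, for then $p[a]$ covers $R$.

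Let $D\subseteq R_{i,E}$ be $i$-homogeneous. We have $E<D$, and $f(x,y)=i$ for all $x\in E$ and $y\in D$. So $E\cup D$ is an $i$-homogeneous subset of $Z$, and $(i,E\cup D)$ is legal after $p$. Hence $F_i\cup E<D$, and $F_i\cup E\cup D$ is $i$-homogeneous. Moreover, $J(F_i\cup E)$ and $J(F_i\cup E\cup D)$ both agree with $J(F_i)$ below $n_i$. They both contain $n_i$, by acceptance and \eqref{eq:mono}. Thus they agree below $n_i+1$, and $(i,D)$ is legal after $q$.
\end{proof}

\begin{defi}[fullness]
A finite set $T$ of runs is \emph{full from $m$} if it covers the interval $[m,b)$ for every $b$.
\end{defi}

\begin{lem}[$\RCAo$]\label{lem:step}
If $T$ is full from $m$, then there is an $a$ such that $T[a]$ is full from $a$.
\end{lem}

\begin{proof}
Suppose not. Then for every $a$ there is a least $b>a$ such that $T[a]$ does not cover $[a,b)$. Let $r=|T|$. Iterating the function $a\mapsto b$, we obtain $m=a_0<a_1<\dots<a_{r+1}$ such that, for each $j\le r$, the set $T[a_j]$ does not cover $I_j=[a_j,a_{j+1})$. Since $T$ is full from $m$, we can write
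\[
[m,a_{r+1})=\bigcup_{p\in T}Z_p,
\]
where each $Z_p$ is a reservoir for $p$.

For each $j\le r$ there is a $p\in T$ such that $p[a_j]$ does not cover $Z_p\cap I_j$. Otherwise, as the sets $p[a_j]$ for $p\in T$ are pairwise disjoint, these covers would combine into a cover of $I_j$ by $T[a_j]$. By the finite pigeonhole principle, the same $p$ occurs for two indices $j<l$.

Apply Lemma~\ref{lem:dichotomy} to $Z_p$ and $a_l$. If $p[0]$ covers $Z_p\cap[0,a_l)$, then $p[a_j]$ covers $Z_p\cap I_j$. If $p[a_l]$ covers $Z_p\setminus[0,a_l)$, then it covers $Z_p\cap I_l$. Both contradict the choice of $p$.
\end{proof}

It remains to iterate Lemma~\ref{lem:step}, take a path, and choose a color.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
We define pairs $(T_s,m_s)$ such that $T_s$ is a finite set of runs of length $s$ which is full from $m_s$. Let $T_0$ consist of the empty run, for which every finite set is a reservoir, and let $m_0=0$. Given $(T_s,m_s)$, let $m_{s+1}$ be the least $a$ provided by Lemma~\ref{lem:step}. Let $T_{s+1}$ consist of those runs in $T_s[m_{s+1}]$ which have a nonempty reservoir. The discarded runs contribute nothing to any cover, so $T_{s+1}$ is full from $m_{s+1}$.

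Fullness is $\Pi^B_1$, and having a nonempty reservoir is $\Sigma^B_1$. Since $B'\in S$, both relations belong to $S$. The step just described is therefore a function in $S$, which maps the set of pairs $(T,m)$ with $T$ full from $m$ into itself. By primitive recursion, which is available in $\RCAo$, the whole sequence $\langle(T_s,m_s):s\in M\rangle$ belongs to $S$.

Each $T_s$ is nonempty, being full, and each member of $T_{s+1}$ extends a member of $T_s$. So $\bigcup_sT_s$ is an infinite tree, and the function $s\mapsto T_s$ bounds its levels. In $\WKLo$ every infinite bounded tree has a path \cite[Lemma~IV.1.4]{Simpson}. Fix a path in $S$, and let $p_s\in T_s$ be its initial segment of length $s$.

Some color $i<k$ occurs unboundedly often on the path. Otherwise $\BS2$ would give a common bound for the occurrences of all $k$ colors, which is absurd. Fix such an $i$, and put $F^s=F^{p_s}_i$ and $n^s=n^{p_s}_i$. The numbers $n^s$ are nondecreasing, and by $\IS1$ they are unbounded. Since all moves on the path are legal, induction on $t$ shows that for $s\le t$,
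\begin{equation}\label{eq:frozen}
F^t\text{ end-extends }F^s,\quad\text{and}\quad J(F^t)\text{ agrees with }J(F^s)\text{ below }n^s.
\end{equation}

Each $p_s$ has a nonempty reservoir, so some move $(i,\{y\})$ is legal after $p_s$. The number $2|F^s|+1$ belongs to $J(F^s\cup\{y\})$ but not to $J(F^s)$. Hence $n^s\le 2|F^s|+1$, and the sizes $|F^s|$ are unbounded. Thus $H=\bigcup_sF^s$ is unbounded and $i$-homogeneous. It belongs to $S$, because $x\in H$ if and only if $x\in F^s$ for the least $s$ with $\max F^s>x$.

Finally, given $e$, let $s(e)$ be the least $s$ with $n^s>2e$. Then
\[
e\in(B\oplus H)'\iff \exists t\ \bigl(2e\in J(F^t)\bigr)\iff 2e\in J(F^{s(e)}).
\]
The first equivalence holds because the $F^t$ are arbitrarily long initial segments of $H$. The second follows from \eqref{eq:mono} for $t\le s(e)$ and from \eqref{eq:frozen} for $t\ge s(e)$. So $(B\oplus H)'\in S$ by $\Delta^0_1$-comprehension.
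\end{proof}

\end{document}
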